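# Efficient electroweak baryogenesis by primordial black holes: Brans-Dicke field domination and cluster winds

Claude

*Autonomous unpublished manuscript*

## Abstract

We give two ways of raising the baryon asymmetry produced by evaporating primordial black holes about an order of magnitude above the yield of black hole explosions in general relativity. We first show that momentum conservation forbids a stationary electroweak wall around an isolated black hole. We also show that a local CP-violating source obeys a ceiling on $b/s$ that is independent of the theory of gravity and of the black hole population. In the first case the black holes evaporate while the Brans-Dicke field dominates. The yield of their explosions then grows by a factor of 15 to 21, whatever the CP-violating operator, with $\omega$ at its solar system limit. In the second case they evaporate in dense clusters. A cluster does support a stationary wall, inside a wind that we obtain in closed form, and its temperature stays constant as it evaporates. Uniform clusters of $10^6$ black holes reach at least 14% to 20% of the ceiling, against 2% for isolated explosions. Both cases rely on initial conditions that we state but do not derive.

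## 1. Introduction

The origin of the baryon asymmetry, $b/s\simeq8.7\times10^{-11}$, is unknown. A dynamical explanation needs Sakharov's three ingredients [1]:

1. Processes that change baryon number.
2. Violation of C and of CP.
3. A departure from equilibrium.

Electroweak sphalerons supply the first [2], and an extended Higgs sector can supply the second. The Standard Model transition is a crossover and does not supply the third.

Primordial black holes (PBHs) can fill this gap by heating the plasma locally after the transition [3, 4]. Nagatani [3] proposed that each PBH is surrounded by a stationary symmetric region, bounded by a wall where baryons are made. Diffusive hot spots of this kind have since been studied in detail [5]. The mechanism was extended to braneworlds in [6], and to Brans-Dicke (BD) gravity by Aliferis and Zarikas [7]. They concluded that BD gravity allows smaller CP-violating angles than general relativity (GR), and that small angles can be compensated by a large number of PBHs.

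Vanvlasselaer, Trifinopoulos, Klipfel and Kaiser [8] recently showed that the heat is carried by bulk flow rather than diffusion. They found a quasi-steady outflow followed by an explosion. The resulting shock gives the most developed mechanism known to us [9], which has been applied in [10]. Its yield saturates as the PBH abundance grows. As a result the operator used in [9] needs a scale $\Lambda\sim1$–$2$ TeV, while experiment requires $\Lambda\gtrsim10$ TeV.

In the present paper we go beyond this saturation. The main results are:

1. The stationary plasma around an isolated PBH is nowhere hotter than the background, so the wall of [3, 6, 7] does not form.
2. For the CP-violating source of [3, 7], $b/s$ has a ceiling that no number of PBHs can overcome.
3. If the BD field dominates during evaporation and speeds up the expansion by a factor $\xi$, the explosion yield exceeds the GR optimum by about $\xi^{1/3}$.
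4. A cluster of PBHs does have a stationary wall, and most of its mass passes through that wall as hot plasma.

Fast expansion has been used before to assist electroweak baryogenesis [11, 6]. Its role here is to let lighter PBHs survive until the sphalerons freeze out. The cluster solution is a relativistic counterpart of the galactic wind of Chevalier and Clegg [12]. We have not found either idea applied to the present problem in this way.

Section 2 treats a single PBH, and Sections 3 and 4 treat the two cases. The dependence on $\omega$, the bounds and the mass spectrum follow.

## 2. Baryon number created by a single primordial black hole

Let $M_P=(8\pi G)^{-1/2}=2.435\times10^{18}$ GeV. A PBH of mass $M$ has temperature $T_{BH}=M_P^2/M$. Its luminosity and remaining lifetime are [8]

$$
L=-\dot M=\alpha T_{BH}^2,\qquad \tau(M)=\frac{M^3}{3\alpha M_P^4},\qquad \alpha=2.67 . \tag{1}
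$$

We write $M_0$ for the mass after accretion has ended, $\tau=\tau(M_0)$, and $m=M/M_0=(1-t/\tau)^{1/3}$. The plasma has entropy density $s=hT^3$ and enthalpy density $w=4p=hT^4$, with $h=2\pi^2g_*/45=46.8$. Its temperature far from the PBHs is $T_{bg}$.

For the sphaleron rate per unit volume we join the two lattice fits of [13]:

$$
\frac{\Gamma}{T^4}=\kappa_0\min\{1,e^{(T-T_W)/\Delta}\},\qquad \kappa_0=8\times10^{-7},\quad T_W=161\ {\rm GeV},\quad \Delta=1.2\ {\rm GeV}. \tag{2}
$$

Washout in the background stops at $131.7\pm2.3$ GeV [13], and we use a sharp freeze-out at $T_{fo}=130$ GeV. The GR expansion rate of radiation at this temperature is $H_{fo}=2.37\times10^{-14}$ GeV. The mass with lifetime $1/(2H_{fo})$ is $M_{GR}=1.81\times10^{29}$ GeV.

### 2.1 The stationary flow

Consider a stationary spherical flow at $r\gg GM$, with velocity $v$ and Lorentz factor $\gamma$. Hawking quanta deposit a power $q\ge0$ and a radial force $f$ per unit volume. On scales larger than the mean free path the plasma is a perfect fluid, so

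$$
(r^2w\gamma^2v)'=r^2q,\qquad (r^2w\gamma^2v^2)'+r^2p'=r^2f . \tag{3}
$$

Subtracting $v$ times the first equation from the second gives $T'/T+\gamma^2vv'=(f-vq)/w$. Using this in the first equation, we find

$$
(1-3v^2)\,v'=(1-v^2)\left[\frac{(1+3v^2)q-4vf}{w}-\frac{2v}{r}\right], \tag{4}
$$

$$
(1-3v^2)\,\frac{T'}{T}=\frac{2v^2}{r}+\frac{(1+v^2)f-2vq}{w}. \tag{5}
$$

We treat the PBH as a point source of radial quanta, which do not thermalize among themselves near the horizon [14]. They lose energy by nearly collinear splitting, so $f\simeq q$. We need only that they keep moving outward and that $f\ge\frac35q$.

Let $J$, $P$ and $P_\perp\ge0$ be the total energy flux, radial pressure and tangential pressure of the quanta and the plasma together. Conservation of energy and momentum reads $(r^2J)'=0$ and $(r^2P)'=2rP_\perp$. Hence

$$
\left[r^2(P-J)\right]'=2rP_\perp\ge0 . \tag{6}
$$

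Close to the source the whole flux is carried by radial quanta, for which $P=J$, and any plasma present only adds to $P$. Thus $P\ge J$ at every radius, also across discontinuities.

A quantum with direction cosine $\mu\in[0,1]$ contributes to $P-J$ in proportion to $\mu^2-\mu\le0$. The contribution of the plasma must therefore be non-negative:

$$
w\gamma^2v^2+p-w\gamma^2v=p\,\frac{1-3v}{1+v}\ge0 .
$$

Also $v\ge0$, since the plasma carries away the power deposited at smaller radii. So $0\le v\le1/3$ wherever there is fluid. The flow is subsonic and contains no stationary shock. Moreover

$$
(1+v^2)f-2vq\ \ge\ \tfrac15\,q\,(1-3v)(3-v)\ \ge\ 0 ,
$$

and Eq. (5) gives $T'\ge0$. We conclude that

$$
T(r)\le T_{bg}. \tag{7}
$$

*An isolated PBH in a background below $T_W$ has no stationary electroweak wall.* The diffusive profile $T^3\propto1/r$ has a pressure gradient that nothing balances. The actual flow resembles a pulsar wind nebula, where the limit $v=1/3$ is familiar [15].

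Stationarity fails when the size of the flow, of order $(L/w)^{1/2}$, becomes comparable to $\tau(M)$. This happens at $M\sim M_P^{3/2}T_{bg}^{-1/2}\simeq3\times10^{26}$ GeV. Only this last part of the mass is available for an explosion.

### 2.2 The largest possible asymmetry

As in [3, 7], let a CP-violating phase $\varphi(T)$ bias the sphalerons locally [16]. For a plasma with four-velocity $u^\mu$ and baryon density $b$,

$$
\nabla_\mu(bu^\mu)=-{\cal N}\,\frac{\Gamma}{T}\,\dot\varphi-\Gamma_B\,b,\qquad \Gamma_B=\frac{39}{4}\frac{\Gamma}{T^3}. \tag{8}
$$

Here a dot denotes $u^\mu\partial_\mu$, and ${\cal N}>0$ is a model-dependent constant. Baryon diffusion is neglected, as is appropriate for thick walls. We take $\varphi$ monotonic, with the sign that produces baryons, and constant above $T_W$. Define

$$
F(T)=\frac{\cal N}{h}\int_0^T\frac{\Gamma}{T'^4}\frac{d\varphi}{dT'}\,dT',\qquad F_0=F(T_W)=1.7\times10^{-8}\,{\cal N}\delta\varphi . \tag{9}
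$$

The quantity $\delta\varphi=\int\Gamma\,d\varphi/(\kappa_0T^4)$ is the change of the phase while sphalerons are active. It corresponds to $\epsilon\,\Delta\varphi_{CP}$ in [7].

The second law gives $\nabla_\mu(su^\mu)=\Sigma\ge0$, where $\Sigma$ includes Hawking heating and viscous dissipation. For $Y=b/s$, Eq. (8) becomes

$$
\dot Y=-\dot F-\nu Y,\qquad \nu=\Gamma_B+\Sigma/s\ge0 . \tag{10}
$$

The combination $Z=Y+F$ therefore obeys $\dot Z=\nu(F-Z)$. Along each flow line, $Z$ is a weighted average of its initial value and of past values of $F$. Without an initial asymmetry, all of these lie in $[0,F_0]$. At late times $F$ vanishes, so

$$
0\le b/s\le F_0 . \tag{11}
$$

No gravitational field equation was used, and nothing was assumed about the PBH population. The observed asymmetry thus requires ${\cal N}\delta\varphi\ge5\times10^{-3}$. In particular, the number of PBHs cannot compensate an arbitrarily small angle as proposed in [7], because more PBHs also produce more entropy. The ceiling does not cover non-local transport across thin shocks.

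### 2.3 The final explosion

We take the yield of one explosion from Eqs. (2)–(4) and (7) of [9]. The threshold mass $M_{thr}$ is the mass whose lifetime equals the stopping length of its quanta. That length scales as $T_{BH}^{1/2}T_{bg}^{-3/2}$, so $M_{thr}\propto T_{bg}^{-3/7}$ up to a logarithm. The shock restores the symmetry out to $R_{max}=0.84\,[KM_{thr}/p(T_W)]^{1/3}$, with $K\simeq5$ from the simulations of [8]. The baryon number produced is

$$
B_1=Y_{loc}S_1,\qquad S_1=\frac{4\pi}{3}R_{max}^3\,s(T_W)=9.9\,\frac{KM_{thr}}{T_W}. \tag{12}
$$

Here $Y_{loc}$ is the asymmetry per unit entropy of the swept plasma. For $\alpha_s=0.1$ and $T_{bg}=130$ GeV these formulas give $M_{thr}=9.1\times10^{25}$ GeV and $S_1=2.8\times10^{25}$. The energy $KM_{thr}$ agrees in order of magnitude with the estimate at the end of Section 2.1.

We compare mechanisms through the efficiency $\chi=(b/s)/Y_{loc}$. For explosions, $\chi=S_1n/s$, where $n$ is the number density of PBHs that explode after freeze-out. For the source (8) we have $Y_{loc}\le F_0$, and in comparisons we grant the explosion the full value $F_0$.

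## 3. First case: Evaporation during Brans-Dicke field domination

We work in the Einstein frame, normalized to the value $G_0$ that $G=1/\phi$ approaches when the BD field comes to rest. Particle masses, and with them $T_W$ and $T_{fo}$, scale as $A=(G/G_0)^{1/2}$.

Radiation is traceless and does not source $\phi$. Black holes carry no scalar charge, and a slow change of $\phi$ leaves their Einstein-frame mass unchanged [17]. So they do not source $\phi$ either, unlike the dust used to model them in [7]. The BD field is then free, with $\rho_\phi\propto a^{-6}$, and Eq. (1) holds in this frame. In this section $\omega$ is large and $A\simeq1$.

Let all PBHs have the same mass. After redshift, each leaves a radiation energy $EM_0$ at $t=\tau$, where

$$
E=\int_0^1\frac{a(t)}{a(\tau)}\,dm\le1 .
$$

For $a\propto t^k$ this equals $E_k=\int_0^1(1-m^3)^k\,dm$. In particular $E_{1/3}=0.883$, $E_{2/3}=0.806$ and $E_1=3/4$.

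Let $T_{reh}$ be the temperature at $t=\tau$. The radiation density is then $\frac34sT_{reh}\ge nEM_0$, so

$$
\frac ns\le\frac{3T_{reh}}{4EM_0}, \tag{13}
$$

with equality when primordial radiation is negligible. Since $S_1$ does not depend on $M_0$, the yield is largest for the lightest PBHs that survive until freeze-out.

### 3.1 Baryogenesis

In GR, any mixture of PBHs and radiation has $1/2\le Ht\le2/3$. This implies $E\ge E_{2/3}$ and $M_0\ge M_{GR}(T_{fo}/T_{reh})^{2/3}$. The resulting bound on $\chi$ scales as $T_{reh}^{5/3-3/7}$, so it is largest at $T_{reh}=T_{fo}$:

$$
\chi\le\chi_{GR}\equiv\frac{3S_1T_{fo}}{4E_{2/3}M_{GR}}=0.019 . \tag{14}
$$

This is the saturation found numerically in [9]. Its absolute value inherits the uncertainties of $K$ and $\alpha_s$. With $Y_{loc}$ about ten times the observed asymmetry at $\Lambda=1$ TeV [9], it is in line with the yields of [10] and lower than those quoted in [9].

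Now let the BD field dominate, so that $H=\xi H_{fo}$ at $t=\tau$, with $\xi\gg1$. Let primordial radiation be negligible, and choose the PBH abundance so that $T_{reh}=T_{fo}$. Equation (1) gives $M_0=M_{GR}(2H\tau/\xi)^{1/3}$.

The explosion takes place in the same plasma as before and lasts much less than a Hubble time, so $S_1$ and $Y_{loc}$ are unchanged. Faster expansion only makes later washout weaker. Equation (13) therefore gives

$$
\frac{\chi}{\chi_{GR}}=\frac{E_{2/3}}{E}\left(\frac{\xi}{2H\tau}\right)^{1/3}. \tag{15}
$$

Both $S_1$ and $Y_{loc}$ cancel. *The gain is independent of the CP-violating operator and of the details of the shock.*

For pure BD field domination, $H\tau=1/3$ and $E=E_{1/3}$, so the gain is $1.04\,\xi^{1/3}$. For any history with $H\tau\le2/3$ it is at least $0.73\,\xi^{1/3}$. We take $\xi=8\times10^3$, for reasons given in Section 6, and obtain

$$
\chi/\chi_{GR}\simeq15\ \text{to}\ 21 .
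$$

At the upper end $M_0=7.9\times10^{27}$ GeV, and the shocked spheres fill about a fifth of space. Their overlap is then a correction of about 10%.

The yield of [9] scales as $\Lambda^{-2}$. The range of 1–2 TeV quoted there therefore becomes about 4–9 TeV.

## 4. Second case: Black hole domination with clusters

We now return to the cosmology of [7], where the BD field has come to rest and the PBHs dominate. Suppose that they are bound in clusters of $N$ members, which we model as uniform spheres of radius $R$.

When $R$ greatly exceeds the stopping length, the momenta deposited by different PBHs cancel. Then $f=0$, and the argument leading to Eq. (7) no longer applies.

For $r<R$ we have $q=3NL/(4\pi R^3)$, and Eq. (3) gives $w\gamma^2v=qr/3$. Equation (4) reduces to

$$
(1-3v^2)\,\frac{rv'}{v}=1+11v^2 ,
$$

whose solution regular at the centre is $r\propto v(1+11v^2)^{-7/11}$, with $v\le1/\sqrt3$. For $r>R$, both $\gamma T$ and $r^2w\gamma^2v$ are constant. Define $T_s$ by

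$$
NL=2\sqrt3\,\pi R^2hT_s^4 . \tag{16}
$$

A flow that stays subsonic has $\gamma T=T_{bg}$ outside the cluster. It carries a power $4\pi R^2hT_{bg}^4\,v(1-v^2)$, and $v(1-v^2)\le2/(3\sqrt3)$. This is less than $NL$ when $\sqrt{3/2}\,T_s>T_{bg}$. The flow must then reach the speed of sound at $r=R$, where $T=T_s$. The solution is

$$
\frac rR=\sqrt3\,v\left(\frac{14}{3+33v^2}\right)^{7/11},\qquad \frac{T^4}{T_s^4}=\frac32(1-v^2)\left(\frac{14}{3+33v^2}\right)^{7/11}\qquad(r\le R), \tag{17}
$$

$$
\frac{r^2}{R^2}=\frac{2}{3\sqrt3\,v(1-v^2)},\qquad \frac{T^2}{T_s^2}=\frac32(1-v^2)\qquad(r\ge R). \tag{18}
$$

The outer part is the usual relativistic wind [18], with $v\ge1/\sqrt3$. The temperature falls monotonically from $1.41\,T_s$ at the centre.

The wind ends in a shock. The jump conditions are $v_1v_2=1/3$ and continuity of the energy flux, and behind the shock $\gamma T=T_{bg}$. With $z=v_1^2$ they give

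$$
\frac49\left(\frac{T_{bg}}{T_s}\right)^4=\frac{27z^2(1-z)}{9z-1}.
$$

The right side has logarithmic derivative $-2(3z-1)^2/[z(1-z)(9z-1)]$. It falls from 1 to 0 on $1/3\le z\le1$, so there is exactly one shock position. Behind the shock $T<T_{bg}$.

Thus, for $T_s>T_W>T_{bg}$, there is a stationary electroweak wall between the cluster and the shock. The entropy crossing it per unit time is

$$
\dot S=\frac{NL}{\gamma T}=\sqrt{\frac23}\,\frac{NL}{T_s}. \tag{19}
$$

Next we follow the cluster as its members lose mass. Put $\lambda=1/m$, write their positions as $\mathbf x_i=\lambda\mathbf y_i$, and set $d\eta=dt/\lambda^2$. Newton's equations become

$$
\frac{d^2\mathbf y_i}{d\eta^2}=-GM_0\sum_{j\ne i}\frac{\mathbf y_i-\mathbf y_j}{|\mathbf y_i-\mathbf y_j|^3}-\frac{4\lambda^{10}}{9\tau^2}\,\mathbf y_i . \tag{20}
$$

Relative to the first term, the last has size $\frac49\lambda^{10}(t_{cr}/\tau)^2$. Here $t_{cr}=(R_0^3/GNM_0)^{1/2}$ and $R_0$ is the initial radius. In the examples below this ratio is under 1% for $m\ge0.2$.

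A cluster in equilibrium therefore expands as $R=\lambda R_0$, the known law of adiabatic mass loss [19]. Hawking's law gives $L\propto\lambda^2$, so $L/R^2$ is constant. By Eq. (16), *the temperature of the wind stays constant while the cluster evaporates.*

### 4.1 Baryogenesis

Sphalerons erase any asymmetry inside the cluster, where $\Gamma_BR\gtrsim80$ in our examples. Outside, $\Sigma=0$ up to the shock, and Eq. (10) integrates to

$$
Y_\infty=\int_0^{T_W}F'(T)\,e^{-W(T)}\,dT,\qquad W(T)=\int_0^T\frac{\Gamma_B\,dT'}{T'H_w}. \tag{21}
$$

The cooling rate $H_w=-\dot T/T$ follows from Eqs. (5) and (18):

$$
H_w=\frac{108^{1/4}}{R}\,\frac{v^{7/2}}{3v^2-1}\ \ge\ \frac{1.55}{R},
$$

where the minimum is at $v^2=7/9$. With Eq. (2) this gives

$$
W(T)\le W_0\,e^{(T-T_W)/\Delta},\qquad W_0=\frac{R}{1.65\times10^5\ {\rm GeV}^{-1}} .
$$

Hence $Y_\infty\ge F_0\,{\cal W}(W_0)$, where ${\cal W}(x)=e^{-x}$ for any monotonic $\varphi$. If $\varphi$ is linear in $T$ across the thin layer where sphalerons switch off, then $dF=F_0\,d(e^{(T-T_W)/\Delta})$, and we may take ${\cal W}(x)=(1-e^{-x})/x$.

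It remains to find how much mass is radiated after freeze-out. We neglect primordial radiation, so the radiation fraction obeys $\Omega_{rad}\le1-m$. The Friedmann equations give

$$
\frac{d}{dt}H^{-1}=\frac32+\frac12\Omega_{rad}.
$$

The time average of $1-m$ over $[0,t]$ is at most $1/4$. Therefore $8/13\le Ht\le2/3$, and

$$
\rho_{rad}=3M_P^2H^2\Omega_{rad}\le\frac{4M_P^2}{3\tau^2}\,\frac{1-m}{(1-m^3)^2}.
$$

The last factor is at most one when $m^{-2}+m^{-1}\ge1+m+m^2$, which holds for all $m\le0.84$.

Take $M_0=2\times10^{29}$ GeV, so that $\tau=2.84\times10^{13}$ GeV$^{-1}$. Then $T_{bg}\le129.3$ GeV for $m\le0.84$, while $H\tau\ge8/13$ gives $T_{reh}\ge124.1$ GeV. Jensen's inequality gives $E\le E_{8/13}\le(3/4)^{8/13}<0.838$.

We count only the interval $0.2\le m\le0.84$, since by Eq. (11) the remaining plasma cannot contribute negatively. On this interval the mean of $\lambda$ is $\ln(4.2)/0.64=2.24$. Both forms of ${\cal W}$ are convex, so we may evaluate them at the mean value $\overline W_0$.

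Let $f_{cl}$ be the fraction of PBHs in such clusters. Equations (13), (19) and (21) then give

$$
\frac bs\ \ge\ f_{cl}\,F_0\,{\cal W}(\overline W_0)\,\sqrt{\frac23}\,\frac{0.64M_0}{T_s}\,\frac{3T_{reh}}{4EM_0}\ \ge\ 0.29\,f_{cl}\,F_0\,{\cal W}(\overline W_0)\,\frac{200\ {\rm GeV}}{T_s}. \tag{22}
$$

For $T_s=200$ GeV, Eq. (16) gives $R_0=53.7\sqrt N$ GeV$^{-1}$. Table 1 lists the results.

| $N$ | $R_0$ (GeV$^{-1}$) | $\overline W_0$ | $\chi$, any monotonic $\varphi$ | $\chi$, linear $\varphi$ | relaxation times elapsed |
|---|---|---|---|---|---|
| $10^6$ | $5.4\times10^4$ | 0.73 | 0.14 | 0.20 | 6.6 |
| $3\times10^6$ | $9.3\times10^4$ | 1.26 | 0.08 | 0.16 | 1.8 |
| $10^7$ | $1.7\times10^5$ | 2.31 | 0.028 | 0.11 | 0.4 |

*Table 1: Lower bounds on $\chi=(b/s)/F_0$ for $f_{cl}=1$. The last column is explained in Section 6.*

The first row exceeds Eq. (14) by a factor of 7 to 11. With a linear phase, ${\cal N}\delta\varphi=0.025$ suffices for the observed asymmetry. With the same source, isolated explosions in GR need at least $0.27$, and by Eq. (11) no scenario can work below $0.005$.

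## 5. $\omega$-dependence

The second case does not depend on $\omega$. The BD field is at rest and unsourced, so the result holds for every $\omega$, including the GR limit.

In the first case $\omega$ enters through $A$. The canonical field is $M_P\sqrt{\omega+3/2}\,\ln\phi$, so

$$
\left|\frac{d\ln\phi}{d\ln a}\right|=\sqrt{\frac{12\,\Omega_\phi}{2\omega+3}} .
$$

After evaporation $\Omega_\phi=(1+a^2/a_k^2)^{-1}$, where $a_k$ is the scale factor at which the field and the radiation have equal densities. We neglect mass thresholds and choose the branch on which $G$ decreases. We define $\xi^2$ as the ratio of total to radiation density at $t=\tau$. Integration gives the value of $G$ at evaporation:

$$
\frac{G}{G_0}=\exp\left[\sqrt{\frac{12}{2\omega+3}}\ {\rm arccosh}\,\xi\right]. \tag{23}
$$

In the Einstein frame $T_{reh}$ and $T_W$ scale as $A$. Then $M_0\propto(\xi A^2)^{-1/3}$, and $M_{thr}\propto A^{-3/7}$ up to a logarithm. At fixed $K$, Eqs. (12) and (13) show that the gain (15) is multiplied by $A^{2/3-3/7}=(G/G_0)^{5/42}$.

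| $\omega$ | $G/G_0$ | $\chi/\chi_{GR}$ |
|---|---|---|
| $4\times10^4$ | 1.13 | 21 |
| $10^2$ | 10.5 | 28 |
| $10$ | $1.1\times10^3$ | 48 |

*Table 2: Gain for $\xi=8\times10^3$ and $H\tau=1/3$.*

The first row of Table 2 is at the Cassini limit [20]. The others require $\omega$ to grow later, as assumed in [7]. At $\omega=10$ the shocked spheres fill half of space, so at smaller $\omega$ the explosions can no longer be added independently.

## 6. Bounds

The first case is limited by the duration of BD field domination. Nucleosynthesis is safe, since for $\xi=8\times10^3$ we have $\rho_\phi/\rho_{rad}\simeq4\times10^{-4}$ at 1 MeV.

A stronger limit comes from fluctuations of the field, which behave as extra radiation. They restrict an era with $\rho_\phi\propto a^{-6}$ to about 10 e-folds, or 8.8 for an exactly scale-invariant curvature spectrum [21]. Our value of $\xi$ uses $\ln\xi=9$ e-folds after evaporation, so it lies at the edge of the allowed range. For $\xi=10^3$ the gain (15) is still 7 to 10.

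This era therefore cannot extend back to PBH formation. The field has to start rolling at some later time $t_r$, for example on leaving a potential, which we do not construct. After $N_e$ e-folds of rolling,

$$
Ht=\tfrac13+\left(H_rt_r-\tfrac13\right)e^{-3N_e}.
$$

One e-fold before the end of evaporation is enough for $H\tau\le2/3$, provided $H_rt_r\le7$. This is why we quoted a range in Section 3.1.

In the second case the fluid description is well controlled:

- The mean free path is below 1 GeV$^{-1}$, and the stopping length of the coloured quanta is below 60 GeV$^{-1}$. Both are far smaller than $R_0$.
- The layer where sphalerons switch off is about $200$ GeV$^{-1}$ thick or more, so diffusion is negligible.
- Each PBH dominates the flow only within a distance of order $R/\sqrt N$. These regions fill a fraction of order $N^{-1/2}$ of the cluster.
- The wall lies at $1.09R$, several interparticle distances outside the cluster.
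- The force of the wind on a PBH, relative to gravity, is of order $GL\lesssim10^{-21}$.

Washout in the wall bounds $N$ from above, as Table 1 shows. Two-body relaxation bounds it from below. For a uniform sphere the half-mass relaxation time is [22]

$$
t_{rh}\simeq\frac{0.098\,N\,t_{cr}}{\ln(0.4N)} .
$$

By Eq. (20), the number of relaxation times that elapse is $\int d\eta/t_{rh}=3\tau/(5t_{rh})$, which is the last column of Table 1. Core collapse of an equal-mass cluster takes roughly 15 of them [22]. All three clusters survive, but the profile of the smallest will evolve, and the uniform model is then only indicative. The useful window is $N\sim10^6$–$10^7$.

Clusters can be primordial or can grow during PBH domination [23]. We have not calculated $f_{cl}$, nor examined the stability of the wind. For the first row of Table 1, the wind exceeds Eq. (14) once $f_{cl}\gtrsim0.14$.

## 7. Primordial black holes mass spectrum

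One may ask whether an extended spectrum could give the gain of Section 3 within GR. We bound the number of explosions per unit entropy for an arbitrary spectrum.

Let $t_1$ be the last time at which $T_{bg}=T_{fo}$. Write $H(t_1)=\zeta H_{fo}$, so that the total density at that time is $\rho=\zeta^2\rho_{rad}$. The PBHs still present have initial masses $M\ge M_1$, where $\tau(M_1)=t_1$. Since $Ht\ge1/2$, we have $M_1\ge M_{GR}\,\zeta^{-1/3}$. Let $dn$ be their number density at $t_1$.

Since $Ht\le2/3$, energy emitted at time $t$ is redshifted by a factor no smaller than $(t/t_1)^{2/3}$. Each surviving PBH, together with its radiation, thus contributes at least $E_{2/3}M$ to the total energy. Its luminosity never falls below $M/(3\tau(M))$, so its radiation alone contributes at least $Mt_1/(5\tau(M))=M_1^3/(5M^2)$. Therefore

$$
\int M\,dn\le\frac{\rho}{E_{2/3}},\qquad \int\frac{dn}{M^2}\le\frac{5\rho}{\zeta^2M_1^3}. \tag{24}
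$$

All later energy is thermalized at $T_{bg}\le T_{fo}$. The final entropy per unit volume at $t_1$ is therefore $s\ge\rho/T_{fo}$.

We now use $n\le\int M\,dn/M_1$, and also Hölder's inequality $n\le(\int M\,dn)^{2/3}(\int M^{-2}dn)^{1/3}$. With Eq. (24) they give

$$
\frac ns\le\frac{T_{fo}}{M_{GR}}\,\min\left\{1.25\,\zeta^{1/3},\ 1.98\,\zeta^{-1/3}\right\}\le1.58\,\frac{T_{fo}}{M_{GR}} . \tag{25}
$$

No spectrum in GR raises the number of useful explosions per unit entropy more than 1.7 times above the bound for equal masses. For $\xi=8\times10^3$, the first case exceeds Eq. (25) by a factor of 8 to 12.

For a cluster with unequal masses $M_i$ and no mass segregation, adiabatic expansion gives $R\propto1/\sum M_i$. Equation (16) and the same Hölder inequality then give

$$
T_s^4\propto\Big(\sum_iM_i\Big)^2\sum_iM_i^{-2}\ \ge\ N(t)^3 ,
$$

where $N(t)$ counts the survivors and equality holds for equal masses. Hence $T_s(t)\ge T_s^{(0)}[N(t)/N]^{3/4}$, where $T_s^{(0)}$ is the value for equal masses with the same initial number, total mass and radius. The wall therefore does not require equal masses, although the numbers in Table 1 assume them.

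## 8. Discussion and Conclusions

Two steps of the scenario of [7] cannot be maintained. An isolated PBH has no stationary electroweak wall, by Eq. (7). The number of PBHs cannot compensate an arbitrarily small CP-violating angle, by Eq. (11).

The aim of that work, baryogenesis with less CP violation, can nevertheless be reached in two ways. BD field domination during evaporation multiplies the best GR explosion yield for equal masses by 15 to 21, and by up to about 50 for small $\omega$. Clusters restore the stationary wall and give a gain of up to 7 to 11 with the standard expansion. For the source (8), the best cluster in Table 1 is within a factor of 5 to 7 of the ceiling.

The gains are conditional. The first needs a BD-dominated era close to its maximal allowed length. The second needs a sizeable fraction of the PBHs in clusters of suitable size, and its comparison with explosions uses the estimate (12) of [9]. We have not built a Higgs sector. For the particular operator of [9], the gain at large $\omega$ still falls short of the experimental limit $\Lambda\gtrsim10$ TeV. Calculating $f_{cl}$ in a definite model of PBH formation is the natural next step.
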